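\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}
\newtheorem{prop}{Proposition}
\def\proof{\noindent{\it Proof}\quad}
\def\qed{\quad$\Box$\medskip}
\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\PP{{\bf P}}
\def\OO{{\cal O}}
\def\vol{{\rm vol}}
\def\lnef{\ell_{\rm nef}}
\def\leff{\ell_{\rm eff}}

\begin{document}
\begin{center}
{\Large\bf Divisors on Symmetric Products of Curves\\[2mm]
and Correlation Functions\\[8mm]}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
For every $n$ we determine the nef cone and the effective cone of the $n$-th
symmetric product of a very general curve of genus $g$, up to an error
$O(g^{-1/2})$ in the slope. The answer is a zero of a Laguerre polynomial.
The proof uses correlation functions on singular rational curves.
\end{abstract}

\section{Introduction}

We begin with the classical picture for the symmetric square.
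Let $C$ be a very general complex curve of genus $g\geq2$, and let $C_n$
$(n\geq2)$ be its $n$-th symmetric product. The numerical classes of divisors
on $C_n$ form a plane with basis $x,\theta$. Here $x$ is the locus of divisors
containing a fixed point, and $\theta$ comes from the Jacobian. The nef cone and
the pseudo-effective cone each have one known boundary ray, on the side of the
diagonal \cite{K},\cite{P}. To describe the other rays, put
\begin{equation}
D_\ell=\theta-(g-\ell)x,
\end{equation}
and let $\lnef$ and $\leff$ be the least $\ell$ for which $D_\ell$ is nef and
pseudo-effective, respectively. For $n=2$ we have $D_\ell^2=\ell^2-g$, and
Riemann--Roch gives $\leff\leq\sqrt g\leq\lnef$. If $C$ degenerates to a
rational curve with $g$ nodes, then $C_2$ is replaced by a plane blown up at $g$
points, and one finds that both numbers are close to $\sqrt g$.

For $n\geq3$ the position of these rays is a long-standing open problem. In this
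paper we find it for every $n$, with an error which tends to zero as $g$ grows.
The self-intersection of $D_\ell$ is a Laguerre polynomial,
$$P_n(\ell)=D_\ell^n=n!\,L_n^{(g-n)}(g-\ell).$$
Let $r_n=r_n(g)$ be its largest zero, and let $\eta_n$ be the largest zero of the
Hermite polynomial $He_n$. We prove that for fixed $n$ and $g\to\infty$ both
$\lnef$ and $\leff$ are equal to
\begin{equation}\label{MAIN}
r_n+O(g^{-1/2})=\eta_n\sqrt g-\frac{\eta_n^2-n+1}3+O(g^{-1/2}).
\end{equation}
For example, on $C_3$ both cones end at
$\theta-\bigl(g-\sqrt{3g}+\frac13+O(g^{-1/2})\bigr)x$.
For all $2\leq n\leq g$ we also prove
\begin{gather}
r_n-n(n-1)^2\leq\leff\leq r_n\leq\lnef\leq r_n+n(n-1),\label{EXPL}\\
\frac{4\sqrt2}3\sqrt{ng}-4\sqrt g-5\leq\leff+n<2\sqrt{ng}.\label{ALL}
\end{gather}
Note that $4\sqrt2/3=1.885\ldots$. The inequality $\leff\leq r_n$ holds for
every smooth curve. In particular $\theta-tx$ is always big for
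$t\leq(\sqrt g-\sqrt n)^2$. We do not prove the exact equality
$\lnef=\leff=r_n$, which we expect for $g$ large compared with $n$.

Our setting resembles the functional description of Feigin and Miwa \cite{FM}.
They realize a space of level $k$ by symmetric or skew-symmetric polynomials in
$n$ points of a plane, having a zero of order $k$ where two points meet. They
control it through products of functions of level $1$, which are determinants.
We borrow their language, and we too compute with determinants. Sections of the multiples
of $D_\ell$ are correlation functions of the same kind on $C$. When $C$
becomes a rational curve with planar singularities, the genus is recorded by the
vanishing of the determinants. If the singularities are nodes obtained by
gluing $a_j$ to $b_j$, we arrive at symmetric polynomials $R(z_1,\ldots,z_n)$
with the two-variable condition
\begin{equation}\label{ZERO}
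\partial_{z_1}^{\,p}\partial_{z_2}^{\,q}R\,\big|_{z_1=a_j,\ z_2=b_j}=0
\qquad(p+q<k,\ 1\leq j\leq g).
\end{equation}
The ideal of the determinants is a product with one factor for each node. So a
node can be left out, and restored by multiplication with functions of level $1$.

The argument has three parts. First we add the variables one at a time, and
obtain a three-term inequality for volumes which gives $\leff\leq r_n$. Next we
look at the lowest monomials of the determinants on a curve with two cusps. This
gives the lower bound in (\ref{ALL}). Lastly we take a curve with generic nodes.
A general point of any test curve is algebraically independent of all but at
most $n-1$ of the nodes. Exchanging these few nodes for new ones gives
(\ref{MAIN}) and (\ref{EXPL}).

Some comments on earlier work are in order.

The problem was studied by Kouvidakis \cite{K}, who obtained the asymptotics for
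$n=2$. The nodal degeneration for $n=2$ is due to Ciliberto and Kouvidakis
\cite{CK}. By \cite{CK},\cite{R}, the exact value for $n=2$ and $g\geq10$ follows
from Nagata's conjecture. For recent work on that conjecture see \cite{N}; we do
not use it, and we claim nothing new for $n=2$.

For larger $n$ one has $\lnef=g$ if $n\geq g/2+1$, and Pacienza \cite{P} found
the nef cone for $g=2n$. Mustopa \cite{M1},\cite{M2} found the effective cone
for $n=g-1,g-2$. Further nef classes on $C^n$ are constructed in \cite{FuM}.
Restricting to $C_2$ and summing over pairs of points place the coefficient of
$\sqrt g$ in (\ref{MAIN}) between $1$ and $n-1$. To our knowledge it had not been
determined for any $n\geq3$. When $n$ is proportional to $g$, the known effective
classes $\theta-tx$, which come from Brill--Noether theory, have $t$ bounded. By
(\ref{ALL}) the largest $t$ grows linearly in $g$ if $n/g$ stays away from $1$.

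The case $n=3$ also concerns $g$ very general lines in $\PP^3$. It is conjectured
in \cite{DHST} that their Waldschmidt constant is $r_3\sim\sqrt{3g}$ for large
$g$, and a lower bound of size $\sqrt{2.5g}$ is given in \cite{DFST}. We obtain
the conjectured value up to $O(g^{-1/2})$.

Estimates in which one gives up a single general point are known for Seshadri
constants \cite{X},\cite{Ku}, and our exchange of nodes is in their spirit. The
induction on ratios in 2.3 is modelled on the local lemma \cite{S},\cite{AKS}.

\section{The symmetric product $C_n$}
In this section $C$ is an arbitrary smooth projective curve of genus $g\geq2$.
We fix the notation and prove $\leff\leq r_n\leq\lnef$.

\subsection{Divisor classes on $C_n$}
We use the following facts from \cite[Chapters VII, VIII]{ACGH}. The class $x$ is
ample, $\theta$ is nef, and $\theta^ix^{n-i}=g(g-1)\cdots(g-i+1)$. For a line
bundle $L$ of degree $d$ on $C$, let $L^{[n]}$ be the bundle on $C_n$ whose fibre
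at a divisor $\Gamma$ is $H^0(L|_\Gamma)$. Its determinant has class
$\theta+(d-g-n+1)x$. Hence
\begin{equation}\label{DET}
D_\ell\equiv\det L^{[n]}-(d-n+1-\ell)x.
\end{equation}
A section of $(\det L^{[n]})^k$ is a section of $(L^k)^{\boxtimes n}$ on $C^n$
with zeros of order at least $k$ on the diagonals, symmetric for even $k$ and
skew-symmetric for odd $k$.

For a class $\alpha$ on an irreducible projective variety of dimension $m$ we
write $\vol(\alpha)=\limsup m!\,h^0(k\alpha)/k^m$. It depends only on the
numerical class, and it is positive exactly when $\alpha$ is big. We need three
general theorems.

(a) Let $A,B$ be nef $\Q$-divisors with $A^m>mA^{m-1}B$. Then $A-B$ is big
(Siu; \cite[Theorem 2.2.15]{L}).

(b) Let $\alpha$ be a big rational class on a smooth variety. There is a
sequence of birational morphisms $\mu$ and decompositions $\mu^*\alpha\equiv A+E$,
with $A$ ample and $E$ effective $\Q$-divisors, along which
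$A^m\to\vol(\alpha)$ and $A^{m-1}E\to0$
(Fujita and \cite{BDPP}; \cite[Theorems 11.4.4, 11.4.21]{L}).

(c) In a proper family over an irreducible base, a class which is nef on one
fibre is nef on a very general fibre (\cite[Proposition 1.4.14]{L}).

\subsection{Properties of $P_m$}
For $m\geq0$ put
\begin{equation}\label{PM}
P_m(\ell)=\sum_{i=0}^m\binom mi\,g(g-1)\cdots(g-i+1)\,(\ell-g)^{m-i}.
\end{equation}
Then $D_\ell^mx^{n-m}=P_m(\ell)$ on $C_n$. The Hermite polynomials are normalized
by $\sum He_m(y)v^m/m!=e^{yv-v^2/2}$. Their zeros are real and simple, and the
largest ones satisfy $0=\eta_1<\eta_2<\cdots$.

\begin{prop}\label{POL}
$(i)$ We have $P_m'=mP_{m-1}$ and
\begin{equation}\label{REC}
P_{m+1}=(\ell-m)P_m-m(g-\ell)P_{m-1}.
\end{equation}
All zeros of $P_m$ are real. The largest zeros satisfy $r_1\leq r_2\leq\cdots$, and
\begin{equation}\label{NEWT}
\frac{\ell-r_m}m\leq\frac{P_m(\ell)}{P_m'(\ell)}\leq\ell-r_m\qquad(\ell>r_m).
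\end{equation}

$(ii)$ If $1\leq n\leq g$, then $r_n<2\sqrt{ng}-n\leq g$.

$(iii)$ For fixed $m$ we have
$r_m(g)=\eta_m\sqrt g-(\eta_m^2-m+1)/3+O(g^{-1/2})$.
\end{prop}
\proof
$(i)$ The generating function is $\sum P_mu^m/m!=e^{(\ell-g)u}(1+u)^g$.
Differentiation in $\ell$ and in $u$ gives the two identities. We have
$P_m=(1+d/d\ell)^g(\ell-g)^m$. The operator $1+d/d\ell$ preserves polynomials
with only real zeros, by Rolle's theorem applied to $e^\ell p(\ell)$. Rolle's
theorem also gives $r_{m-1}\leq r_m$. Finally $P_m'/P_m$ is the sum of
$1/(\ell-r)$ over the zeros $r$, and this gives (\ref{NEWT}).

$(ii)$ By (\ref{PM}), $P_n>0$ for $\ell\geq g$. Let $2\sqrt{ng}-n\leq\ell\leq g$
and $t=g-\ell$. Then $\sqrt t+\sqrt n\leq\sqrt g$, that is,
$\ell-n\geq2\sqrt{nt}$. Put $\rho_m=P_m/P_{m-1}$. We have $\rho_1=\ell>\sqrt{nt}$.
If $m<n$ and $\rho_m>\sqrt{nt}$, then
$\rho_{m+1}=\ell-m-mt/\rho_m>\sqrt{nt}$. Hence $P_n(\ell)>0$.

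$(iii)$ Substituting $\ell=y\sqrt g$ and $u=v/\sqrt g$ in the generating
function, we get
$$g^{-m/2}P_m(y\sqrt g)=He_m(y)+\frac1{3\sqrt g}He_m'''(y)+O(1/g)$$
coefficientwise. The equation $He_m''=yHe_m'-mHe_m$ shows that
$He_m'''/He_m'=\eta_m^2-m+1$ at $y=\eta_m$. The zeros of $He_m$ are simple, so
the expansion follows.\qed

If $\ell>\lnef$, then $D_\ell$ is ample and $P_n(\ell)>0$. Therefore
$r_n\leq\lnef$.

\subsection{Adding one variable}

\begin{prop}\label{BIG}
Let $n\leq g$ and $\ell>r_n$. Then $D_\ell$ is big on $C_n$, and
$\vol(D_\ell)\geq P_n(\ell)$.
\end{prop}
\proof
For $\ell\geq g$ the class is nef and the statement is clear. By continuity of
the volume we may assume that $t=g-\ell$ is positive and rational. Let $V_m$ be
the volume of $D_\ell$ on $C_m$, so that $V_0=1$ and $V_1=\ell$. We claim that
for $m\geq1$
\begin{equation}\label{VOL}
V_{m+1}\geq(\ell-m)V_m-mtV_{m-1}\qquad\hbox{if }V_m>0.
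\end{equation}

Let $f_i$ be the class of a fibre of the $i$-th projection of $C^m$, and let
$\theta_m$ be the pull-back of $\theta$. The class $\alpha_m=\theta_m-t\sum f_i$
has volume $m!V_m$. On $C^m\times C$ write $f=f_{m+1}$. We have
$\theta_{m+1}=\theta_m+\gamma+gf$, where $\gamma\in H^1(C^m)\otimes H^1(C)$ is
the Poincar\'e class. It satisfies $\gamma^2=-2\theta_mf$ and
$\gamma f=\gamma^3=0$ \cite[VIII.2]{ACGH}. Thus
$\alpha_{m+1}=\alpha_m+\gamma+\ell f$.

Take $\mu:W\to C^m$ and $\mu^*\alpha_m\equiv A+E$ as in (b). Consider
$M=A+\gamma+\ell f$ on $W\times C$, where we omit pull-backs from the notation.
Since $\gamma$ is numerically trivial on the fibres of $W\times C\to C$, the
class $M$ is ample on them. So for large and divisible $k$ the higher direct
images of $kM$ on $C$ vanish, and $H^i(kM)=0$ for $i\geq2$. Hence
$h^0(kM)\geq\chi(kM)$. As $\alpha_{m+1}\equiv M+E$, we obtain
\begin{equation}\label{CHI}
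(m+1)!V_{m+1}\geq M^{m+1}=(m+1)\bigl(\ell A^m-mA^{m-1}\theta_m\bigr).
\end{equation}
Here
$$A^{m-1}\theta_m=A^m+A^{m-1}E+t\sum_{i=1}^mA^{m-1}f_i.$$
A general fibre of the $i$-th projection of $W$ is birational to $C^{m-1}$ and
is not contained in the support of $E$. On it $A+E$ restricts to the pull-back of
$\alpha_{m-1}$. Hence $A^{m-1}f_i\leq(m-1)!V_{m-1}$. Insert this in (\ref{CHI})
and let $A^m\to m!V_m$, $A^{m-1}E\to0$. The result is (\ref{VOL}).

The numbers $P_0(\ell),\ldots,P_n(\ell)$ are positive. Comparing (\ref{VOL})
with (\ref{REC}), we see by induction that $V_m/V_{m-1}\geq P_m/P_{m-1}>0$ for
$1\leq m\leq n$. Hence $V_n\geq P_n(\ell)$.\qed

\section{Rational curves and correlation functions}
From now on $C$ is very general and $2\leq n\leq g$. We bound $\leff$ from below
and $\lnef$ from above by computing with determinants on singular rational curves.

\subsection{Determinants and specialization}
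Let $C_0$ be an integral projective curve of arithmetic genus $g$ with planar
singularities, and let $o$ be a smooth point of it. The Hilbert scheme $Y$ of $n$
points on $C_0$ is integral of dimension $n$ \cite{AIK},\cite{BGS}. Let
$L=\OO(do)$ with $d$ large. The subschemes containing $o$ form a Cartier divisor
on $Y$ of class $x=\det L(o)^{[n]}-\det L^{[n]}$. We define $D_\ell$ on $Y$ by
(\ref{DET}).

\begin{prop}\label{SPEC}
$(i)$ If $D_\ell$ is nef on $Y$, then $\lnef\leq\ell$.

$(ii)$ If $\ell$ is rational and no positive multiple of $D_\ell$ has a non-zero
section on $Y$, then $\leff\geq\ell$.
\end{prop}
\proof
A reduced curve with planar singularities is smoothable, and its deformations are
unobstructed. So $(C_0,o)$ is a fibre of a flat projective family of pointed
curves over an irreducible base which dominates the moduli space of genus $g$.
The class $D_\ell$ is defined on the relative Hilbert scheme, and $(i)$ follows
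from (c).

For a fixed multiple of $D_\ell$, the smooth fibres on which it has a section
form a closed set. Suppose that this set contains all smooth fibres. Pull the
family back to a smooth curve through the point $C_0$, with smooth general fibre.
The closure of the generic fibre of the Hilbert scheme is flat over that curve.
Its special fibre is a closed subscheme of $Y$ of dimension $n$, hence equals
$Y$. By semicontinuity the multiple has a section on $Y$, contrary to the
assumption in $(ii)$. So on a very general fibre no multiple has a section, and
$D_\ell$ is not big.\qed

Suppose that the normalization of $C_0$ is $\PP^1$, with coordinate $z$. Then
$U=H^0(C_0,L)$ is a subspace of the space $\C[z]_{\leq d}$ of polynomials of
degree at most $d$. The variety $Y$ is birational to the $n$-th symmetric product
of $\PP^1$. It is embedded in a projective space by the sections $\Lambda^nU$ of
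$\det L^{[n]}$. These are the functions of level $1$,
\begin{equation}\label{SLATER}
\det\bigl(f_i(z_j)\bigr)_{1\leq i,j\leq n},\qquad f_1,\ldots,f_n\in U.
\end{equation}

\subsection{Cusps and lowest monomials}

\begin{prop}\label{CUSP}
We have $\leff+n\geq\frac{4\sqrt2}3\sqrt{ng}-4\sqrt g-5$.
\end{prop}
\proof
Choose $q$ with $q(q-1)\leq g<q(q+1)$. The image of $z\mapsto(z^q,z^{q+1})$ in
$\PP^1\times\PP^1$ has cusps at $z=0,\infty$ and arithmetic genus $q(q-1)$. Glue
$g-q(q-1)$ pairs of its smooth points into nodes, and call the result $C_0$.

Let $s_1<s_2<\cdots$ be the numbers $aq+b(q+1)$ with integers $a,b\geq0$, and put
$\sigma=s_1+\cdots+s_n$. For $0\neq f\in U$, both the order of $f$ at $0$ and
$d-\deg f$ are among the $s_i$. In a non-zero determinant (\ref{SLATER}) we can
make the orders of the $f_i$ distinct by row operations, and we can do the same
for their degrees. Hence $\det(f_i(uz_j))$, as a polynomial in $u$, is divisible
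by $u^\sigma$ and has degree at most $nd-\sigma$.

Fix general $z_1,\ldots,z_n$. The map $u\mapsto(uz_1,\ldots,uz_n)$ extends to a
morphism $\PP^1\to Y$ through a general point of $Y$. We have just seen that
$\det L^{[n]}$ has degree at most $nd-2\sigma$ on it. The degree of $x$ is at
least $n$, because there are $n$ values of $u$ with $uz_j=o$ for some $j$. If a
multiple of $D_\ell$ has a non-zero section, and $d$ is so large that
$d-n+1-\ell>0$, then
$$0\leq nd-2\sigma-n(d-n+1-\ell).$$
By Proposition \ref{SPEC} $(ii)$ we get $\leff+n\geq2\sigma/n+1$.

For $y\geq0$ there are at most $(y+2q+1)^2/(2q(q+1))$ pairs $(a,b)$ with
$aq+b(q+1)\leq y$, as one sees by comparing areas. Hence
$s_i\geq\sqrt{2gi}-2q-1$. It remains to use
$\sum_{i=1}^n\sqrt i\geq\frac23n^{3/2}$ and $q\leq\sqrt g+1$.\qed

\subsection{Nodes and correlation functions}
Let $\lambda=(\lambda_1,\ldots,\lambda_g)$, where $\lambda_j=(a_j,b_j)\in\C^2$.
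We call $\lambda$ generic over a subfield $K\subset\C$ if these $2g$ numbers are
algebraically independent over $K$. We always take $\lambda$ generic over $\Q$.

Identify the symmetric product of $\PP^1$ with the space $\PP^n$ of non-zero
polynomials $F$ of degree at most $n$, up to a factor. Let
$\Pi_j=\{F(a_j)=F(b_j)=0\}$. Define $X_\lambda\subset\PP^n\times(\PP^1)^g$ by
\begin{equation}\label{EQ}
u_jF(b_j)=v_jF(a_j)\qquad(1\leq j\leq g),
\end{equation}
where $(u_j:v_j)$ are coordinates on the $j$-th line. Let $\pi$ be the projection
to $\PP^n$. Let $H$ and $h_j$ be the hyperplane classes of the factors. They are
nef. The preimage $E_j$ of $\Pi_j$ is a Cartier divisor of class $H-h_j$. Put
$$N_\ell=\ell H-\sum_jE_j=(\ell-g)H+\sum_jh_j.$$
For a subvariety $Z\subset\PP^n$ let $Z_\lambda$ be $\pi^{-1}(Z)$ with the reduced
structure.

\begin{dfn}
A correlation function of level $k$ on $Z$ is a section of $kN_\ell$ on
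$Z_\lambda$, where $k\ell$ is an integer.
\end{dfn}

For $Z=\PP^n$ these are the symmetric polynomials of degree at most $k\ell$ in
each variable which satisfy (\ref{ZERO}).

\begin{prop}\label{INT}
Let $Z\subset\PP^n$ be an irreducible variety of dimension $m\geq1$, defined over
an algebraically closed field $K\subset\C$. Let $\lambda$ be generic over $K$.
Then $Z_\lambda$ is irreducible and birational to $Z$, and
$$N_\ell^{\,i}H^{m-i}\cdot Z_\lambda=P_i(\ell)\deg Z\qquad(0\leq i\leq m).$$
\end{prop}
\proof
If $c$ is transcendental over an algebraically closed field, the hyperplane
$F(c)=0$ contains no point defined over that field, and hence no variety defined
over it. So each of the conditions $F(a_j)=0$, $F(b_j)=0$, imposed in turn,
lowers the dimension. Thus the points of $Z$ lying on exactly $s$ of the $\Pi_j$
form a set of dimension at most $m-2s$. The fibres of $\pi$ over this set have
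dimension $s$. It follows that the part of $\pi^{-1}(Z)$ over $\bigcup\Pi_j$ has
dimension less than $m$. Away from $\bigcup\Pi_j$ the map $\pi$ is an isomorphism.

Now $\pi^{-1}(Z)$ is cut out of $Z\times(\PP^1)^g$ by the $g$ equations
(\ref{EQ}), so all its components have dimension at least $m$. Hence it is
irreducible and generically reduced, and its class is
$[Z\times(\PP^1)^g]\prod_j(H+h_j)$. Therefore
$H^{m-p}h_{j_1}\cdots h_{j_p}\cdot Z_\lambda=\deg Z$ for distinct
$j_1,\ldots,j_p$. Since $h_j^2=0$, expanding $N_\ell^{\,i}$ gives (\ref{PM}).\qed

Let $\nu=\nu(g)$ be the least $\ell$ for which $N_\ell$ is nef on $X_\lambda$. It
does not depend on the generic $\lambda$, because any two choices are conjugate
under an automorphism of $\C$. For $\ell>\nu$ we have
$P_n(\ell)=(N_\nu+(\ell-\nu)H)^n>0$, so $\nu\geq r_n$. Every $N_\ell$ is
non-negative on curves $B$ with $H\cdot B=0$. Hence
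\begin{equation}\label{SUP}
\nu=\sup_B\sum_{j=1}^ge_j(B),\qquad e_j(B)=\frac{E_j\cdot B}{H\cdot B},
\end{equation}
where $B$ runs over the irreducible curves in $X_\lambda$ with $H\cdot B>0$.
The functions $F(a_j),F(b_j)$ of level $1$ generate $H-E_j$, and so
\begin{equation}\label{ONE}
e_j(B)\leq1.
\end{equation}

\begin{prop}\label{NOD}
We have $\lnef\leq\nu$.
\end{prop}
\proof
Let $C_0$ be obtained from $\PP^1$ by gluing $a_j$ to $b_j$ for all $j$, and take
$o=\infty$. Then $U$ consists of the $f\in\C[z]_{\leq d}$ with $f(a_j)=f(b_j)$
for all $j$. Let ${\cal Q}$ be the bundle of rank $n$ on $\PP^n$ with fibre
$\C[z]_{\leq d}/F\,\C[z]_{\leq d-n}$. Its determinant is $(d-n+1)H$. The functions
(\ref{SLATER}), divided by the Vandermonde determinant, are the maximal minors
of $U\otimes\OO\to{\cal Q}$. They generate the zeroth Fitting ideal of the
cokernel.

This cokernel is locally the quotient of $\OO^g$ by the vectors
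$$\bigl(F(a_j)G(a_j)-F(b_j)G(b_j)\bigr)_{1\leq j\leq g},\qquad G\in\C[z]_{\leq d-n}.$$
Since $d$ is large, the $2g$ values of $G$ can be prescribed freely. So the
cokernel is $\bigoplus_j\OO_{\Pi_j}$, and its Fitting ideal is the product of the
ideals of the $\Pi_j$.

On $X_\lambda$ this ideal becomes $\OO(-\sum E_j)$. Hence the determinants define
a morphism $\phi:X_\lambda\to Y$ with $\phi^*\det L^{[n]}=(d-n+1)H-\sum E_j$.
Comparing $d$ with $d+1$ we get $\phi^*x=H$, and so $\phi^*D_\ell=N_\ell$. The
morphism $\phi$ is surjective because $Y$ is irreducible. Hence $D_\nu$ is nef on
$Y$, and Proposition \ref{SPEC} $(i)$ applies.\qed

\subsection{Exchange of nodes}
Fix an irreducible curve $B\subset X_\lambda$ with $H\cdot B>0$. Write
$e_j=e_j(B)$, and number the nodes so that $e_1\geq\cdots\geq e_g$. Let $K_B$ be
a countable algebraically closed subfield of $\C$ which contains all $a_j,b_j$
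and over which the curve $\pi(B)$ is defined. Choose a point $\xi\in\pi(B)$ not
defined over $K_B$. Then every subvariety of $\PP^n$ which is defined over $K_B$
and contains $\xi$ contains $\pi(B)$.

Let $d_j$ be the transcendence degree of $\xi$ over
$\Q(\lambda_1,\ldots,\lambda_j)$. We have
$$n\geq d_0\geq d_1\geq\cdots\geq d_g\geq1.$$
We call $j$ a jump if $d_j<d_{j-1}$. There are at most $n-1$ jumps.

\begin{prop}\label{KEY}
Let $0\leq s\leq g$ and $m=d_s$. Let $J$ be the set of $j>s$ which are not jumps.
Then
$$\sum_{j\in J}e_j\leq\nu-\frac{\nu-r_m}m.$$
\end{prop}
\proof
Let $K$ be the algebraic closure of $\Q(\lambda_1,\ldots,\lambda_s)$. Let $Z$ be
the smallest subvariety of $\PP^n$ defined over $K$ and containing $\xi$. It is
irreducible of dimension $m$, and it contains $\pi(B)$.

By additivity of the transcendence degree, $\lambda_j$ has transcendence degree
$2+d_j-d_{j-1}$ over $\Q(\xi,\lambda_1,\ldots,\lambda_{j-1})$. This equals $2$ if
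$j$ is not a jump. Hence the numbers $a_j,b_j$ $(j\in J)$ are algebraically
independent over $K(\xi)$. Keep these nodes, and replace the others by new ones
so that the resulting $g$-tuple $\lambda'$ is generic over $K(\xi)$. Then
$\lambda'$ is generic over $K$, the point $\xi$ lies on none of the spaces
$\Pi_j'$ attached to $\lambda'$, and $\xi$ still has transcendence degree $m$ over
$K(\lambda')$.

Take rational numbers $\ell>\nu$ and $0<c<(\ell-r_m)/m$. The class $N_\ell$ is nef
on $X_{\lambda'}$. By Proposition \ref{INT} and (\ref{NEWT}),
$$\bigl(N_\ell^m-mcN_\ell^{m-1}H\bigr)\cdot Z_{\lambda'}
=\bigl(P_m(\ell)-cP_m'(\ell)\bigr)\deg Z>0.$$
By (a), $N_{\ell-c}$ is big on $Z_{\lambda'}$. So some multiple $kN_{\ell-c}$ has
a non-zero section on $Z_{\lambda'}$. The variety and the line bundle are defined
over $K(\lambda')$, and we may take this correlation function to be defined over
$K(\lambda')$ as well. Its zero set projects to a closed subset of $Z$ of
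dimension less than $m$, defined over $K(\lambda')$. Such a set cannot contain
$\xi$.

The map from the normalization of $B$ to $Z$ lifts to $Z_{\lambda'}$, and the
correlation function does not vanish identically on the lift. So $N_{\ell-c}$ has
non-negative degree there. On the lift each divisor $E_j'$ has non-negative
degree, since $\xi\notin\Pi_j'$. For $j\in J$ this degree is $E_j\cdot B$, since
both numbers are the length of the preimage of $\Pi_j$. Therefore
$\sum_{j\in J}e_j\leq\ell-c$. Let $c\to(\ell-r_m)/m$ and $\ell\to\nu$.\qed

\begin{prop}\label{NU}
$(i)$ We have $\nu\leq r_n+n(n-1)$.

$(ii)$ For fixed $n$ we have $\nu(g)=r_n(g)+O(g^{-1/2})$.
\end{prop}
\proof
$(i)$ Apply Proposition \ref{KEY} with $s=0$, and use (\ref{ONE}) at the jumps.
Since $r_m\leq r_n\leq\nu$, we get
$$\sum_{j=1}^ge_j\leq\nu-\frac{\nu-r_n}n+n-1.$$
By (\ref{SUP}) the right hand side is at least $\nu$. This is $(i)$.

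$(ii)$ Fix $0<\varepsilon<1$ with
$\eta_n\sqrt\varepsilon<(\eta_n-\eta_{n-1})/(n-1)$, and put
$s=\lfloor\varepsilon g\rfloor$. By $(i)$ and Proposition \ref{POL} $(iii)$,
$$\nu(s)=\eta_n\sqrt{\varepsilon g}+O(1),\qquad
r_n-r_{n-1}=(\eta_n-\eta_{n-1})\sqrt g+O(1).$$
Forgetting all nodes but the first $s$ is a morphism from $X_\lambda$ to the
corresponding variety for $s$ nodes. So $\nu(s)H-E_1-\cdots-E_s$ is nef, and
\begin{equation}\label{FIRST}
e_1+\cdots+e_s\leq\nu(s).
\end{equation}

Suppose first that $d_s\leq n-1$. By (\ref{FIRST}), (\ref{ONE}) and Proposition
\ref{KEY},
$$\sum_{j=1}^ge_j\leq\nu(s)+(n-1)+\nu-\frac{r_n-r_{n-1}}{n-1}.$$
This is at most $\nu-1$ once $g$ exceeds a bound depending only on $n$. Such
curves $B$ do not affect the supremum (\ref{SUP}).

Suppose next that $d_s=n$. Then $d_0=n$, and every jump $j$ is greater than $s$.
By the ordering of the nodes and (\ref{FIRST}), it satisfies $e_j\leq\nu(s)/s$.
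Proposition \ref{KEY}, with $0$ in place of $s$, gives
$$\sum_{j=1}^ge_j\leq\nu-\frac{\nu-r_n}n+(n-1)\frac{\nu(s)}s.$$
By (\ref{SUP}) we obtain $0\leq\nu-r_n\leq n(n-1)\nu(s)/s=O(g^{-1/2})$.\qed

The results announced in the introduction now follow. Recall that the Waldschmidt
constant of a union of lines in $\PP^3$ is the infimum of $\deg R/k$ over $k\geq1$
and non-zero forms $R$ having multiplicity at least $k$ along each line.

\begin{prop}
$(i)$ For a very general curve of genus $g$ and $2\leq n\leq g$, the inequalities
$(\ref{EXPL})$ and $(\ref{ALL})$ hold.

$(ii)$ For fixed $n\geq2$ and $g\to\infty$, both $\lnef$ and $\leff$ are equal to
$$r_n(g)+O(g^{-1/2})=\eta_n\sqrt g-\frac{\eta_n^2-n+1}3+O(g^{-1/2}).$$

$(iii)$ The Waldschmidt constant of $g$ very general lines in $\PP^3$ differs by
$O(g^{-1/2})$ from the largest root of $\ell^3-3g\ell+2g$.
\end{prop}
\proof
The inequalities (\ref{ALL}) follow from Propositions \ref{POL} $(ii)$, \ref{BIG}
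and \ref{CUSP}. We have also proved $\leff\leq r_n\leq\lnef\leq\nu$. For
$\ell>\nu$ the class $D_\ell$ is nef, so
$$0\leq D_{\leff}D_\ell^{n-1}=P_n(\ell)-(\ell-\leff)P_{n-1}(\ell).$$
By (\ref{NEWT}) this gives $\ell-\leff\leq n(\ell-r_n)$. Letting $\ell\to\nu$, we
get
\begin{equation}\label{LAST}
r_n-(n-1)(\nu-r_n)\leq\leff\leq\lnef\leq\nu.
\end{equation}
Together with Propositions \ref{NU} and \ref{POL} $(iii)$, this proves $(i)$ and
$(ii)$.

For $n=3$ the $\Pi_j$ are disjoint lines and $X_\lambda$ is their blow-up. By (c),
$N_\nu$ is nef on the blow-up of $g$ very general lines, and the intersection
numbers there are the same. The Waldschmidt constant is the least $\ell$ for which
$N_\ell$ is pseudo-effective on that variety. So the proof of (\ref{LAST}) applies
to it in place of $\leff$. Since $P_3=\ell^3-3g\ell+2g$, this gives $(iii)$.\qed

\end{document}
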